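\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\title[A criterion for generalized bent functions]{An existence criterion for generalized bent functions in large odd dimension}
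\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the moduli $q\equiv2\pmod4$ that admit a generalized bent function from $(\mathbb{Z}/q\mathbb{Z})^m$ to $\mathbb{Z}/q\mathbb{Z}$ with $m$ odd.
Such functions exist for some odd $m$, and then for all large odd $m$, if and only if an odd power of $q$ has the form $W\overline W$ with $W\in\mathbb{Z}[\zeta_q]$.
This holds for almost all $q\equiv2\pmod4$, and for $q=2p^a$ it holds exactly when $2$ has odd order modulo $p$.
The Fourier coefficients can be prescribed up to roots of unity.
We also extend the explicit construction of Li, Ying, and Zhang for $q=2(2^d-1)$ to further moduli, and obtain functions in three variables whenever $14$ or $30$ divides $q$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A function $f:(\Z/q\Z)^m\to\Z/q\Z$ is a generalized bent function of type $[m,q]$ if the Fourier transform of $\zeta_q^f$ has constant absolute value, where $\zeta_q=e^{2\pi i/q}$.
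The notion is due to Rothaus \cite{Rothaus} for $q=2$ and to Kumar, Scholtz, and Welch \cite{KSW} in general.
Such a function amounts to a $(\Z/q\Z)^m$-invariant Butson Hadamard matrix of order $q^m$ over the $q$-th roots of unity; see the survey \cite{Schmidt}.

The constructions of \cite{KSW} cover every type outside the exceptional case
\[
  m\ \text{odd},\qquad q=2N\ \text{with}\ N\ \text{odd}.
\]
For forty years all results on this case were negative; see \cite{Feng,JiangDeng,LiDeng,LeungSchmidt,LvZhu,YingDengA} and the references there.
Li, Ying, and Zhang \cite{LYZ} then found functions of type $[m,2(2^d-1)]$ for all odd $m\ge d\ge3$ with $d$ odd.
Ying and Deng \cite{YingDengB} have since shown that type $[1,2N]$ never occurs, and that for every $q$ the bent bound can be approached as $m\to\infty$.
To our knowledge, the only exceptional types known to occur are those of \cite{LYZ} and those derived from them by standard product constructions.
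For instance, no example with $q=46$ was known in any odd dimension.

Each Fourier coefficient of a function of exceptional type $[m,q]$ solves, with $e=m$, the norm equation
\begin{equation}\label{eq:norm}
  W\overline W=q^e,\qquad W\in\Z[\zeta_q],\quad e\ge1\ \text{odd}.
\end{equation}
Our main result is that in large dimension there is no other obstruction.

\begin{theorem}\label{thm:intro}
  Let $q\equiv2\pmod4$. The following are equivalent.
  \begin{enumerate}
    \item A generalized bent function of type $[m,q]$ exists for some odd $m$.
    \item A generalized bent function of type $[m,q]$ exists for all sufficiently large odd $m$.
    \item Equation \eqref{eq:norm} has a solution $(W,e)$.
  \end{enumerate}
  Moreover, given any solution $(W,e)$, for all sufficiently large odd $m$ the function can be chosen so that each normalized Fourier coefficient is $q^{-e/2}W$ times a $q$-th root of unity.
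\end{theorem}

Theorem~\ref{thm:main} gives the last assertion for every even $q$ and both parities of $m$.
Hence, for even $q$, a number $\xi$ is a normalized Fourier coefficient of some generalized bent function modulo $q$ if and only if $|\xi|=1$ and $q^{e/2}\xi\in\Z[\zeta_q]$ for some $e\ge0$.
That such coefficients need not be roots of unity was shown in \cite{LYZ}, in answer to a question from \cite{AEKO}.

Condition (3) is often easy to decide.
Recall that $2$ is \emph{self-conjugate} modulo $N$ if some power of $2$ is congruent to $-1$ modulo $N$.
In that case \eqref{eq:norm} has no solution, which is the obstruction of \cite[Proposition~6]{KSW}.

\begin{proposition}\label{prop:norm}
  Let $q=2N$ with $N$ odd.
  \begin{enumerate}
    \item If $\ord_p(2)$ is odd for some prime $p\mid N$, then \eqref{eq:norm} is solvable.
    \item If $2$ is not self-conjugate modulo $N$ and $\Q(\zeta_N)$ has odd class number, then \eqref{eq:norm} is solvable.
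    \item For $N=183$, the prime $2$ is not self-conjugate, but \eqref{eq:norm} is not solvable.
  \end{enumerate}
\end{proposition}

By part (3), the norm equation in Theorem~\ref{thm:intro} cannot be replaced by the failure of self-conjugacy.
For $N=p^a$ it can, because $2$ is self-conjugate modulo $p^a$ exactly when $\ord_p(2)$ is even.
Note also that $\ord_p(2)$ is odd for all primes $p\equiv7\pmod8$, and that the sum of the reciprocals of these primes diverges.
We therefore obtain the following.

\begin{corollary}
  Let $p$ be an odd prime and $a\ge1$.
  Generalized bent functions of type $[m,2p^a]$ exist for all large odd $m$ if $\ord_p(2)$ is odd, and for no odd $m$ otherwise.
  The odd $N$ for which type $[m,2N]$ occurs for all large odd $m$ have density one among the odd integers.
\end{corollary}

Some restriction on $m$ is unavoidable, since Leung and Schmidt \cite{LeungSchmidt} proved that type $[m,2p^a]$ with $m$ odd requires $p\le2^{2m}+2^m+1$.
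The dimensions produced by our proof are far larger than this bound, and we do not determine the least odd dimension in general.
For special moduli a direct construction does much better.

\begin{theorem}\label{thm:explicit}
  Let $N$ and $d\ge3$ be odd.
  Suppose that $2^d=n_1+n_2$ for positive odd integers $n_1,n_2$ all of whose prime factors divide $N$.
  Then there is an explicit generalized bent function of type $[m,2N]$ for every odd $m\ge d$.
\end{theorem}

The exceptional types of \cite{LYZ} are the case $n_1=1$, $n_2=N$.
From $8=1+7=3+5$, together with \cite{KSW,YingDengB}, we see that if $7\mid N$ or $15\mid N$, then type $[m,2N]$ occurs if and only if $m\ge2$.
Since type $[3,2p^a]$ requires $p=7$ by \cite{LeungSchmidt}, that family is now settled for all $p$ and $a$.

Section~\ref{sec:definitions} fixes notation, records a lifting lemma, and proves Proposition~\ref{prop:norm}.
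Theorem~\ref{thm:intro} is proved in Section~\ref{sec:construction} and Theorem~\ref{thm:explicit} in Section~\ref{sec:explicit}.

\section{Generalized bent functions and the norm equation}\label{sec:definitions}

From now on $q$ is a positive even integer, $K=\Q(\zeta_q)$, $\CO=\Z[\zeta_q]$, and $\mu$ is the group of $q$-th roots of unity.
For a function $F$ on a finite abelian group $G$ and a character $\chi$ of $G$, we write $\widehat F(\chi)=\sum_{x\in G}F(x)\overline{\chi(x)}$.

\begin{definition}[Generalized bentness]
  A function $F:G\to\mu$ is \emph{bent} if $|\widehat F(\chi)|^2=|G|$ for all $\chi$.
  A function $f:(\Z/q\Z)^m\to\Z/q\Z$ is \emph{generalized bent} if $\zeta_q^f$ is bent.
  Its Fourier coefficients and normalized Fourier coefficients are
  \[
    \CW_f(v)=\sum_{x}\zeta_q^{f(x)-v\cdot x},\qquad \CU_f(v)=q^{-m/2}\CW_f(v).
  \]
\end{definition}

A \emph{$q$-number} is a positive integer dividing a power of $q$.
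We call a group \emph{elementary} if it is a finite product $\prod_i\Z/p_i\Z$, where the $p_i$ are primes dividing $q$, not necessarily distinct.
Every $q$-number is the order of an elementary group.
On such a group we use the pairing $\pair xy=\prod_i\zeta_{p_i}^{x_iy_i}\in\mu$ and identify $y$ with the character $\pair\cdot y$.

It will be enough to construct bent functions on elementary groups, by the following standard argument of Maiorana--McFarland type (compare \cite{KSW,DavisJedwab}).

\begin{lemma}\label{lem:lift}
  Let $G$ be a finite abelian group of exponent dividing $q$, let $A$ be a subgroup of index $n^2$, and let $F:A\to\mu$.
  Then there is a function $F':G\to\mu$ such that every value of $\widehat{F'}$ is the product of $n$, an element of $\mu$, and a value of $\widehat F$.
  In particular, if $F$ is bent then so is $F'$.
\end{lemma}

\begin{proof}
  Choose $A\le B\le G$ with $[G:B]=n$.
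  By duality there is a surjective homomorphism $\pi:B\to A$, and its kernel $H$ has order $n$.
  Let $g_1,\dots,g_n$ represent the cosets of $B$, and let $\chi_1,\dots,\chi_n$ be characters of $B$ extending the $n$ characters of $H$.
  Put $F'(g_i+b)=\chi_i(b)F(\pi b)$ for $b\in B$. Then
  \[
    \widehat{F'}(\chi)=\sum_{i=1}^n\overline{\chi(g_i)}\sum_{b\in B}(\chi_i\overline\chi)(b)F(\pi b).
  \]
  The inner sum vanishes except for the one $i$ with $\chi_i=\chi$ on $H$, and for that $i$ it is $n$ times a value of $\widehat F$.
\end{proof}

We turn to the norm equation.
For the facts on Gauss sums used here and in Section~\ref{sec:explicit}, see \cite[Chapter~1]{BEW}.
The use of imaginary quadratic class groups for nonexistence, as in part (3), goes back to Feng \cite{Feng}.

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
  The Gauss sum $\sum_{t\bmod N}\zeta_N^{t^2}\in\CO$ has absolute value $\sqrt N$.
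  So for (1) and (2) it suffices to find $\beta\in\CO$ such that $\beta\overline\beta$ is an odd power of $2$.

  (1) Let $e=\ord_p(2)$.
  The Gauss sum $\beta$ of a character of order $p$ of $\F_{2^e}^\times$ lies in $\Z[\zeta_p]$ and satisfies $\beta\overline\beta=2^e$.

  (2) Let $K^+$ be the maximal real subfield of $K$.
  By hypothesis the primes above $2$ split in $K/K^+$, so $2\CO=\fa\overline\fa$ for an integral ideal $\fa$.
  The number $2$ is a local norm for $K/K^+$ at these primes, at the infinite places, and at all other unramified primes.
  At most one finite prime ramifies in $K/K^+$, and $2$ is a local norm there too, by the product formula.
  Hasse's norm theorem gives $2=\gamma\overline\gamma$ with $\gamma\in K$.
  The product of $\gamma\fa^{-1}$ with its conjugate is trivial, so $\gamma\fa^{-1}=\fb/\overline\fb$ for some ideal $\fb$.
  Let $h$ be the class number and write $\fb^h=b\CO$.
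  Then $\beta=\gamma^h\overline b/b$ generates $\fa^h$, so it is integral, and $\beta\overline\beta=2^h$.

  (3) The order of $2$ modulo $183=3\cdot61$ is $60$, and $2^{30}\equiv1\pmod3$.
  So $2$ is not self-conjugate, and $2\CO=\fP\overline\fP$ with $\fP$ prime of degree $60$.
  In $E=\Q(\sqrt{-183})\subset K$ we have $(2)=\fp\overline\fp$ with $\Nm_{K/E}\fP=\fp^{60}$.
  The integer $(29+\sqrt{-183})/2$ has norm $2^8$ and is not divisible by $2$, so $\fp^8$ is principal.
  Since $x^2+183y^2=64$ forces $y=0$, the ideal $\fp^4$ is not principal.
  Thus the class of $\fp$ has order $8$.

  Suppose that $W\in\CO$ satisfies $W\overline W=366^e$, and let $a=v_\fP(W)$.
  As $3$ and $61$ ramify in $E$,
  \[
    (\Nm_{K/E}W)=\fp^{60a}\,\overline\fp^{\,60(e-a)}\,(183^{30e}).
  \]
  Hence $8\mid60(2a-e)$, and $e$ is even.
\end{proof}

\section{Construction and proof}\label{sec:construction}

In this section we fix an integer $e\ge0$, of either parity, and $W\in\CO$ with $W\overline W=q^e$.
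Put $D=\Z[1/2]$ and $R=\CO[1/2]$.
For $t\in(\Z/q\Z)^\times$, let $\tau_t$ be the automorphism of $K$ with $\tau_t(\zeta_q)=\zeta_q^t$.

\begin{definition}
  A function $\Phi:A\to K$ on an elementary group is \emph{admissible} if $\widehat\Phi$ takes all its values in $\mu$.
  We write $\Lambda(\Phi)$ for the $D$-module spanned by the values of $\Phi$, and we put
  \[
    T_t(\Phi)=\sum_{s\in A}\Phi(s)\,\tau_t(\Phi(s)),\qquad t\in(\Z/q\Z)^\times.
  \]
\end{definition}

The main task is to find an admissible function whose nonzero values all lie in $c\overline W\mu$ for one rational number $c$.
We shall see that, on passing to a larger group, values $a,b$ of an admissible function can be traded for $a+b,a-b$, and that up to scaling the only invariants of such trades are $\Lambda$ and the $T_t$.
So it suffices to start from a function with the right invariants.
The zeros are removed at the end.

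Every $F:A\to\mu$ is the transform of exactly one admissible function, namely $\Phi(s)=|A|^{-1}\sum_xF(x)\pair sx$.
Orthogonality of characters gives
\begin{equation}\label{eq:T}
  T_t(\Phi)=\frac1{|A|}\sum_{x\in A}F(-tx)F(x)^t,
  \qquad\text{and in particular}\quad T_{-1}(\Phi)=1.
\end{equation}
For any elementary group $B$, the function $H_B(x,y)=|B|^{-1}\pair xy$ on $B\times B$ is admissible.
Three operations preserve admissibility.

\smallskip
\emph{Products.}
The function $(\Phi\otimes\Phi')(s,s')=\Phi(s)\Phi'(s')$ has transform $\widehat\Phi\otimes\widehat{\Phi'}$.
Both $\Lambda$ and $T_t$ are multiplicative under this operation.

\smallskip
\emph{Images.}
Let $\alpha:A\to X$ be an injective affine map of elementary groups, so that $\alpha=\lambda+x_0$ with $\lambda$ a homomorphism.
Define $\alpha_*\Phi$ to be $\Phi(s)$ at $\alpha(s)$ and zero outside $\alpha(A)$. Then
\begin{equation}\label{eq:image}
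  \widehat{\alpha_*\Phi}(\chi)=\overline{\chi(x_0)}\,\widehat\Phi(\chi\circ\lambda).
\end{equation}

\emph{Stacks.}
Take a list of admissible functions on $A$ whose length is a power of two, and index it as $(\Phi_y)_{y\in Y}$ by an elementary $2$-group $Y$.
Its \emph{stack} is
\[
  \Psi(s,v)=\frac1{|Y|}\sum_{y\in Y}\pair yv\Phi_y(s),\qquad (s,v)\in A\times Y.
\]
We have $\widehat\Psi(x,y)=\widehat{\Phi_y}(x)$.
The matrix $(\pair yv)$ has entries $\pm1$, has orthogonal rows, and is invertible over $D$. Therefore
\begin{equation}\label{eq:stack}
  \Lambda(\Psi)=\sum_y\Lambda(\Phi_y),\qquad T_t(\Psi)=\frac1{|Y|}\sum_yT_t(\Phi_y).
\end{equation}

We first construct the starting function.

\begin{lemma}\label{lem:seed}
  There are a $q$-number $n$ divisible by $q^{e+1}$ and an admissible function $\Phi$ such that $\Lambda(\Phi)=n^{-1}\overline WR$ and $T_t(\Phi)=0$ for all $t\ne-1$.
\end{lemma}

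\begin{proof}
  \emph{Step 1: for each $t\ne-1$ there is an admissible $\Phi_t$ with $T_t(\Phi_t)=0$.}
  Suppose first that $t\equiv-1$ modulo every prime divisor of $q$.
  Let $A$ be elementary of order $q$, and take for $\widehat{\Phi_t}$ a bijection $A\to\mu$.
  Then \eqref{eq:T} gives $T_t(\Phi_t)=q^{-1}\sum_{\zeta\in\mu}\zeta^{1+t}=0$.

  Otherwise there is an odd prime $p\mid q$ such that $u=-t\bmod p$ is different from $1$.
  If $\widehat\Phi=F:\Z/p\Z\to\{\pm1\}$, then $pT_t(\Phi)=\sum_xF(ux)F(x)$, because $t$ is odd.
  The mean of this sum over all $2^p$ such $F$ is $1$, since only $x=0$ contributes.
  Now take the mean over the $2^{p-1}$ functions with $F(u)=-F(1)$.
  The term $x=0$ contributes $1$, each $x$ with $\{x,ux\}=\{1,u\}$ contributes $-1$, and the other terms contribute $0$.
  So this mean is $0$ if $u\ne-1$ and is $-1$ if $u=-1$.
  If $u\ne-1$, we stack the admissible functions belonging to the second list.
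  If $u=-1$, we stack those of the first list together with two copies of the second.
  In both cases $T_t=0$ by \eqref{eq:stack}.

  \emph{Step 2: for each prime $\fP$ of $\CO$ above an odd prime $p\mid q$, there is an admissible $\Phi_\fP$ whose values generate the fractional ideal $p^{-k}\fP$ for some $k\ge1$.}
  Choose $z\in\CO$ with valuation $1$ at $\fP$ and $0$ at the other primes above $p$.
  Then $z$ is a sum of elements of $\mu$.
  Zero is a sum of two elements of $\mu$ and also of $p$ elements of $\mu$, so $z$ is a sum of exactly $p^k$ of them when $k$ is large.
  Thus there is $F:(\Z/p\Z)^k\to\mu$ with $\sum_xF(x)=z$.
  Let $\widehat{\Phi_\fP}=F$.
  The numbers $p^k\Phi_\fP(s)$ lie in $\CO$ and are congruent to $z$ modulo $1-\zeta_p$, so they lie in $\fP$.
  One of them is $z$, and their sum is $p^kF(0)$.
  They generate $\fP$ because $(z,p^k)=\fP$.

  \emph{Step 3.}
  Each element of $\mu$ is an admissible function on the trivial group.
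  Stacking a list that contains them all gives $\Phi_0$ with $\Lambda(\Phi_0)=R$.
  Let $\Psi$ be the product of $\Phi_0$ and all the $\Phi_t$, and let $A$ be its domain.
  Then $\Lambda(\Psi)$ is an $R$-module that contains $\widehat\Psi(0)\in\mu$ and lies in $|A|^{-1}R$.
  Hence $\overline W\Lambda(\Psi)^{-1}$ is an integral ideal of $R$ dividing a power of $q$.
  Write it as $\fP_1\cdots\fP_rR$ with primes $\fP_i$ as in Step~2.
  The function
  \[
    \Phi=\Psi\otimes\Phi_{\fP_1}\otimes\dots\otimes\Phi_{\fP_r}\otimes H_B,\qquad |B|=q^{e+1},
  \]
  has the required properties.
\end{proof}

To trade values we shall stack many images of one function, overlapping in a prescribed pattern.
The next lemma supplies the images.
Its first step adapts Wilson's use of cyclotomic classes in design theory \cite{Wilson}.
We need Dirichlet's theorem for polynomials over a finite field in the following form \cite[Theorem~4.8]{Rosen}: each residue class coprime to a fixed modulus contains monic irreducible polynomials of every sufficiently large degree.

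\begin{lemma}\label{lem:design}
  Let $A$ be an elementary group and $L$ a finite set.
  There are an elementary group $X$, a power of two $k$, and pairwise disjoint $k$-element subsets $E_l\subset X$, $l\in L$, with the following property.
  For every injection $c:A\to L$ there are affine maps $\alpha_1,\dots,\alpha_k:A\to X$ such that
  \begin{equation}\label{eq:design}
    \{\alpha_1(s),\dots,\alpha_k(s)\}=E_{c(s)}\qquad\text{for all }s\in A.
  \end{equation}
  If $A$ is a $p$-group, where $p\mid q$, then $X$ can be taken to be a $p$-group.
\end{lemma}

The $\alpha_i$ are automatically injective, since the sets $E_l$ are disjoint.

\begin{proof}
  Suppose first that $A$ is a $p$-group.
  Choose a power $Q$ of $p$ so large that we may regard $A$ as an additive subgroup of $\F_Q$ and $L$ as a subset of $\F_Q^\times$.
  For $b\ge1$, put $X=\F_{Q^b}$ and $E_l=\{x\in X:\Nm x=l\}$, where $\Nm$ is the norm to $\F_Q$.
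  Each $E_l$ has $k_b=(Q^b-1)/(Q-1)$ elements.
  The conditions $P(s)=c(s)$, $s\in A$, on a polynomial $P\in\F_Q[x]$ define a residue class coprime to $\prod_{s\in A}(x-s)$.
  There are finitely many $c$, so for all large $b$ each of these classes contains a monic irreducible $P$ of degree $b$.
  If $\theta\in X$ is a root of $P$, then $\Nm(s-\theta)=P(s)=c(s)$.
  Hence the $k_b$ maps
  \[
    s\longmapsto u(s-\theta),\qquad \Nm u=1,
  \]
  satisfy \eqref{eq:design}.

  Two systems $(X,E_l)$ and $(X',E'_l)$ whose sets avoid $0$ combine to the system with sets $(E_l\times\{0\})\cup(\{0\}\times E_l')$ in $X\times X'$.
  These sets again avoid $0$, and the values of $k$ add.
  Since $k_b$ and $k_{b+1}=Qk_b+1$ are coprime, every large integer occurs as $k$.
  In particular some power of two does.

  In general, write $A=A_1\times\dots\times A_r$ as the product of its Sylow subgroups.
  Choose injections of sets $\iota_\nu:A_\nu\to B_\nu$ into elementary $2$-groups, and let $\iota:A\to B=\prod_\nu B_\nu$ be their product.
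  Apply the case already proved to $B$, with label set $L\sqcup B$.
  This gives a $2$-group $Z$ and sets $Z_l\subset Z$ of size $k_0$.
  Apply it also to each $A_\nu$, with label set $Z$.
  This gives groups $X_\nu$ and sets $E^\nu_z\subset X_\nu$, $z\in Z$, of size $k_\nu$.
  Put $X=\prod_\nu X_\nu$ and
  \[
    E_l=\bigcup_{z_1+\dots+z_r\in Z_l}E^1_{z_1}\times\dots\times E^r_{z_r},\qquad l\in L.
  \]
  These sets are disjoint, and their size $k=k_0|Z|^{r-1}k_1\cdots k_r$ is a power of two.

  Given $c$, extend $c\circ\iota^{-1}$ to an injection $B\to L\sqcup B$, and let $\beta_1,\dots,\beta_{k_0}:B\to Z$ be the corresponding affine maps.
  Write $\beta_i(b)=\beta_i(0)+\sum_\nu\lambda_{i\nu}(b_\nu)$, with injective homomorphisms $\lambda_{i\nu}:B_\nu\to Z$.
  For each $i$ and each $u\in Z^r$ with $\sum_\nu u_\nu=\beta_i(0)$, we have injections
  \[
    c_{i,u,\nu}=u_\nu+\lambda_{i\nu}\circ\iota_\nu:A_\nu\longrightarrow Z.
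  \]
  Each of them yields $k_\nu$ affine maps $A_\nu\to X_\nu$.
  For fixed $(i,u)$, the $k_1\cdots k_r$ products of these maps send $s\in A$ to the distinct points of $\prod_\nu E^\nu_{z_\nu}$, where $z_\nu=c_{i,u,\nu}(s_\nu)$.
  As $(i,u)$ varies, $(z_1,\dots,z_r)$ runs exactly once through the tuples with sum in $Z_{c(s)}$.
  So all these product maps together satisfy \eqref{eq:design}.
\end{proof}

We now make the trades precise.

\begin{definition}
  A \emph{distribution} is a finite formal sum $\sigma=\sum_zw_z[z]$ with $z\in K$ and $0\le w_z\in D$, subject to the conventions $[-z]=[z]$ and $[0]=0$.
  It is \emph{realizable} if there are an admissible $\Phi$ and an integer $j\ge0$ with
  \begin{equation}\label{eq:realize}
    \sum_s[2^j\Phi(s)]=4^j\sigma.
  \end{equation}
  A \emph{move} is a replacement
  \begin{equation}\label{eq:move}
    \rho+2w\bigl([a]+[b]\bigr)\ \longrightarrow\ \rho+w\bigl([a+b]+[a-b]\bigr),
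  \end{equation}
  where $\rho$ is a distribution, $a,b\in K$ and $0\le w\in D$.
  We write $\sim$ for the equivalence relation generated by the moves.
\end{definition}

The relation $\sim$ is compatible with addition and with multiplication by nonnegative elements of $D$.
If \eqref{eq:realize} holds for $(\Phi,j)$, then it holds for $(\Phi\otimes H_{\Z/2\Z},j+1)$.
So $j$ can be taken as large as we wish.

\begin{lemma}\label{lem:moves}
  If $\sigma\sim\sigma'$ and $\sigma$ is realizable, then $\sigma'$ is realizable.
\end{lemma}

\begin{proof}
  Let $\sigma$ and $\sigma'$ be the left and right sides of \eqref{eq:move}.
  It suffices to show that each is realizable if the other is.
  We may assume $a,b\ne0$, as otherwise $\sigma=\sigma'$.

  Suppose that $\Phi:A\to K$ and $j$ realize $\sigma$, with $h=2w4^j$ an integer.
  There are disjoint $h$-element sets $S_1,S_2\subset A$ on which $2^j\Phi$ equals $\pm a$ and $\pm b$ respectively.
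  With $S=S_1\cup S_2$, we have $\sum_{s\notin S}[2^j\Phi(s)]=4^j\rho$.
  Let $L=A\sqcup\{s':s\in A\}$ consist of two copies of $A$.
  Define injections $c_0,c_1:A\to L$ as follows: $c_0(s)=s$ for all $s$; the map $c_1$ restricts to a permutation of $S$ that interchanges $S_1$ and $S_2$; and $c_1(s)=s'$ for $s\notin S$.
  Lemma~\ref{lem:design} gives $k$ affine maps $A\to X$ for each of $c_0$ and $c_1$.
  Index these $2k$ maps as $(\alpha_y)_{y\in Y}$, and let $\Psi$ be the stack of the functions $(\alpha_y)_*\Phi$.
  Define $j'$ by $2^{j'}=2^{j+1}k$, so that
  \[
    2^{j'}\Psi(x,v)=\sum_{(y,s):\ \alpha_y(s)=x}\pair yv\,2^j\Phi(s).
  \]

  If $x$ is one of the $2hk$ points of $\bigcup_{s\in S}E_s$, this sum has two terms.
  They are $\pm a$ and $\pm b$, and they belong to different $y$, so each relative sign occurs for half of the $v\in Y$.
  Hence $\sum_v[2^{j'}\Psi(x,v)]=k([a+b]+[a-b])$.
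  If $s\notin S$ and $x$ is one of the $2k$ points of $E_s\cup E_{s'}$, the sum has one term, and $\sum_v[2^{j'}\Psi(x,v)]=2k[2^j\Phi(s)]$.
  For all other $x$ the sum is empty.
  In total,
  \[
    \sum_{x,v}[2^{j'}\Psi(x,v)]=2hk^2\bigl([a+b]+[a-b]\bigr)+4^{j+1}k^2\rho=4^{j'}\sigma'.
  \]
  So a move takes a realizable distribution to a realizable one.

  Conversely, suppose that $\sigma'$ is realizable.
  Define $\Delta[z]=\frac14[2z]$ and extend linearly.
  The replacements $w'[z]\to w'\Delta[z]$ and
  \[
    w\bigl([a+b]+[a-b]\bigr)\longrightarrow\tfrac w2\bigl([2a]+[2b]\bigr)=\Delta\bigl(2w([a]+[b])\bigr)
  \]
  are moves.
  Thus a sequence of moves leads from $\sigma'$ to $\Delta\sigma$, and $\Delta\sigma$ is realized by some $(\Phi,j)$ with $j\ge1$.
  Then $(\Phi,j-1)$ realizes $\sigma$.
\end{proof}

For a distribution $\sigma=\sum w_z[z]$, let $\Lambda(\sigma)$ be the $D$-module spanned by the $z$ with $w_z>0$, and let $T_t(\sigma)=\sum w_z\,z\,\tau_t(z)$.
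These data determine $\sigma$ up to equivalence.
The proof combines the Jordan--von Neumann argument for the parallelogram law \cite{JvN} with the reuse of a catalyst, a familiar device for commutative monoids (compare \cite{Fritz}).

\begin{lemma}\label{lem:invariants}
  If $\Lambda(\sigma)=\Lambda(\sigma')$ and $T_t(\sigma)=T_t(\sigma')$ for all $t$, then $\sigma\sim\sigma'$.
\end{lemma}

\begin{proof}
  Write $\Lambda=\Lambda(\sigma)$, a free $D$-module of finite rank.

  \emph{Step 1: there is a distribution $\rho$ supported on $\Lambda$ with $\sigma+\rho\sim\sigma'+\rho$.}
  Let $M$ be the $D$-module generated by the symbols $[z]$, $z\in\Lambda$, subject to $[-z]=[z]$, $[0]=0$, and the vanishing of all
  \[
    r(a,b)=[a+b]+[a-b]-2[a]-2[b],\qquad a,b\in\Lambda.
  \]
  Put $B(a,b)=\frac14([a+b]-[a-b])\in M$.
  Then $B$ is symmetric, $B(-a,b)=-B(a,b)$, and $B(z,z)=[z]$.
  The relations $r(a\pm b,a')$ give
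  \[
    B(a+a',b)+B(a-a',b)=2B(a,b).
  \]
  Adding the same identity with $a$ and $a'$ interchanged shows that $B$ is additive in its first argument.
  So $B$ is $D$-bilinear, and the class of $\sum w_z[z]$ in $M$ depends only on $\sum w_z\,z\otimes z\in\Lambda\otimes_D\Lambda$.
  Now $\Lambda\otimes_D\Lambda$ embeds in $K\otimes_\Q K$, and $a\otimes b\mapsto(a\,\tau_t(b))_t$ is an isomorphism $K\otimes_\Q K\to\prod_tK$.
  Therefore $\sigma$ and $\sigma'$ have the same class in $M$.
  This means that $\sigma'-\sigma=\sum_iw_i\,r(a_i,b_i)$ as formal sums, with $w_i\in D$ and $a_i,b_i\in\Lambda$.
  Take
  \[
    \rho=\sum_i|w_i|\bigl([a_i+b_i]+[a_i-b_i]+2[a_i]+2[b_i]\bigr).
  \]
  One move or inverse move for each $i$ turns $\sigma+\rho$ into $\sigma'+\rho$.

  \emph{Step 2: for every large power of two $n$, there are distributions $\sigma_1,\sigma_1'$ with $\sigma\sim\frac2n\rho+\sigma_1$ and $\sigma'\sim\frac2n\rho+\sigma_1'$.}
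  Let $J$ consist of $0$ and of all $z$ that have positive weight in some distribution equivalent to $\sigma$.
  The average of two distributions equivalent to $\sigma$ is equivalent to $\sigma$.
  So any finitely many nonzero elements of $J$ have positive weight in one such distribution.
  A move with small $w$ now shows that $a\pm b\in J$ whenever $a,b\in J$.
  The inverse move $w[z]\to4w[z/2]$ shows that $J$ is closed under halving.
  Hence $J\supset\Lambda$, which proves the claim for $\sigma$.
  The same argument applies to $\sigma'$.

  \emph{Step 3.}
  Fix such an $n\ge2$, and let $i,i'\ge0$ be integers with $i+i'=n-1$.
  Since $2(n-1)/n\ge1$, Step~2 gives $i\sigma+i'\sigma'\sim\rho+\rho'$ for some distribution $\rho'$.
  By Step~1,
  \[
    (i+1)\sigma+i'\sigma'\sim\sigma+\rho+\rho'\sim\sigma'+\rho+\rho'\sim i\sigma+(i'+1)\sigma'.
  \]
  These $n$ equivalences give $n\sigma\sim n\sigma'$, and we multiply by $1/n\in D$.
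\end{proof}

The last lemma removes the zeros.
As with the building sets of Davis and Jedwab \cite{DavisJedwab}, we add up functions whose supports are disjoint and whose transforms also have disjoint supports.

\begin{lemma}\label{lem:fill}
  Let $A$ be an elementary group and $\phi:A\to\mu\cup\{0\}$.
  Suppose that $\widehat\phi$ takes all its values in $V\mu$, where $V\overline V$ is a $q$-number.
  Then there are an elementary group $G$, a $q$-number $c$, and a function $F:G\to\mu$ such that $\widehat F$ takes all its values in $cV\mu$.
\end{lemma}

\begin{proof}
  Let $U$ be the support of $\phi$.
  Parseval's identity gives $|U|=V\overline V$.
  By \eqref{eq:image} we may extend $\phi$ by zero and so assume that $q$ divides $|A|$.
  Choose $r$ so large that $2|U|$ divides $|A|^r$ and $(1-|U|/|A|)^r\le\frac12$, and put $C=A^r$.
  At least half of the points of $C$ have a coordinate in $U$.
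  Sorting by the first such coordinate partitions these points into sets of the form
  \[
    \{a_1\}\times\dots\times\{a_{\nu-1}\}\times U\times\{a_{\nu+1}\}\times\dots\times\{a_r\}.
  \]
  Each is the image of $U$ under an injective affine map $A\to C$.
  Select $k=|C|/(2|U|)$ of them, and let $\phi_1,\dots,\phi_k$ be the corresponding images of $\phi$.
  The supports of the $\phi_i$ partition a set $S$ of size $|C|/2$, and each $\widehat{\phi_i}$ takes all its values in $V\mu$.

  Let $B$ be an elementary group of order $|U|$.
  Since $k|B|=|C\setminus S|$, we can list the points of $C\setminus S$ as $x_{i,b}$ with $1\le i\le k$ and $b\in B$.
  Write $\delta_x$ for the indicator function of a point $x$.
  On $G=C\times C\times B$, define
  \begin{align*}
    g_{i,b}(x,y,z)&=\phi_i(x)\,\pair{x_{i,b}}y\,\delta_b(z),\\
    h_{i,b}(x,y,z)&=\delta_{x_{i,b}}(x)\,\overline{\widehat{\phi_i}(y)/V}\,\pair bz.
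  \end{align*}
  Their nonzero values lie in $\mu$.
  The supports of the $g_{i,b}$ partition $S\times C\times B$, and those of the $h_{i,b}$ partition $(C\setminus S)\times C\times B$.
  So $F=\sum_{i,b}(g_{i,b}+h_{i,b})$ maps $G$ to $\mu$.
  By Fourier inversion and $|B|/\overline V=V$,
  \begin{align*}
    \widehat{g_{i,b}}(x,y,z)&=|C|\,\widehat{\phi_i}(x)\,\delta_{x_{i,b}}(y)\,\overline{\pair bz},\\
    \widehat{h_{i,b}}(x,y,z)&=|C|\,V\,\overline{\pair{x_{i,b}}x}\;\overline{\phi_i(y)}\,\delta_b(z).
  \end{align*}
  The nonzero values here lie in $|C|V\mu$.
  The supports of the first family partition $C\times(C\setminus S)\times B$, and those of the second partition $C\times S\times B$.
  The lemma follows with $c=|C|$.
\end{proof}

We can now prove the precise form of the main result.

\begin{theorem}\label{thm:main}
  Let $q$ be even, let $e\ge0$, and let $W\in\Z[\zeta_q]$ satisfy $W\overline W=q^e$.
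  For every sufficiently large $m\equiv e\pmod2$, there is a generalized bent function $f$ of type $[m,q]$ such that
  \[
    \CU_f(v)\in q^{-e/2}W\mu\qquad\text{for all }v\in(\Z/q\Z)^m.
  \]
\end{theorem}

\begin{proof}
  Take $\Phi$ and $n$ from Lemma~\ref{lem:seed}, and consider the distributions
  \[
    \sigma=\sum_s[\Phi(s)],\qquad
    \sigma'=\frac{n^2}{q^{e+1}}\sum_{\zeta\in\mu}\bigl[\zeta\overline W/n\bigr].
  \]
  Both span $n^{-1}\overline WR$.
  Moreover
  \[
    T_t(\sigma')=q^{-e-1}\,\overline W\,\tau_t(\overline W)\sum_{\zeta\in\mu}\zeta^{1+t}
  \]
  equals $1$ for $t=-1$ and $0$ otherwise, and so does $T_t(\sigma)$.
  Thus $\sigma\sim\sigma'$ by Lemma~\ref{lem:invariants}.
  As $\sigma$ is realizable, Lemma~\ref{lem:moves} shows that $\sigma'$ is realized by some $(\Psi,j)$.

  Put $V=2^jn/\overline W=2^jnq^{-e}W$.
  Then $\phi=V\Psi$ takes its values in $\mu\cup\{0\}$, the transform $\widehat\phi$ takes its values in $V\mu$, and $V\overline V$ is a $q$-number.
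  Lemma~\ref{lem:fill} gives an elementary group $G$, a $q$-number $n_0$, and $F:G\to\mu$ such that $\widehat F$ takes its values in $n_0W\mu$.
  By Parseval's identity, $|G|=n_0^2q^e$.

  For all large $m\equiv e\pmod2$, the group $G$ embeds in $(\Z/q\Z)^m$, and its index is the square of the integer $q^{(m-e)/2}/n_0$.
  Lemma~\ref{lem:lift} now yields $\zeta_q^f:(\Z/q\Z)^m\to\mu$ with $\CW_f(v)\in q^{(m-e)/2}W\mu$ for all $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
  Clearly (2) implies (1), and (1) implies (3) with $W=\CW_f(0)$ and $e=m$.
  Theorem~\ref{thm:main} shows that (3) implies (2) and proves the last assertion.
\end{proof}

\section{An explicit construction in small dimension}\label{sec:explicit}

The function of \cite{LYZ} is built from a quadratic phase over one point of $\F_2^d$ and distinct linear phases over the other $2^d-1$ points.
We use the same idea with a partition of $\F_2^d$ into parts of sizes $n_1$ and $n_2$.

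Let $q=2N$, and let $A$ be an elementary group of odd order $n$.
Put $\theta(y)=\pair yy$ and $\theta^*(w)=\overline{\theta(w/2)}$.
Since $\theta(y)\overline{\pair yw}=\theta(y-w/2)\theta^*(w)$, we have
\begin{equation}\label{eq:gauss}
  \widehat\theta(w)=\gamma_A\,\theta^*(w),\qquad\text{where}\quad\gamma_A=\sum_{y\in A}\theta(y).
\end{equation}
Here $\gamma_A$ is a product of quadratic Gauss sums over prime fields, so $\gamma_A^2=(-1)^{(n-1)/2}n$.
In particular $\theta$ is bent.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
  Let $A_1,A_2$ be elementary groups of orders $n_1,n_2$, and fix a bijection $\kappa:\F_2^d\to A_1\sqcup A_2$.
  Define $F:\F_2^d\times A_1\times A_2\to\mu$ by
  \[
    F(s,y_1,y_2)=\begin{cases}
      \theta^*(\kappa(s))\,\pair{y_1}{\kappa(s)}\,\theta(y_2),&\kappa(s)\in A_1,\\[1mm]
      \theta^*(\kappa(s))\,\pair{y_2}{\kappa(s)}\,\theta(y_1),&\kappa(s)\in A_2.
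    \end{cases}
  \]
  To compute $\widehat F(t,w_1,w_2)$, sum first over $y_1$ and $y_2$.
  Only $s_1=\kappa^{-1}(w_1)$ and $s_2=\kappa^{-1}(w_2)$ contribute, and \eqref{eq:gauss} gives
  \[
    \widehat F(t,w_1,w_2)=\theta^*(w_1)\theta^*(w_2)\bigl((-1)^{t\cdot s_1}n_1\gamma_{A_2}+(-1)^{t\cdot s_2}n_2\gamma_{A_1}\bigr).
  \]
  Because $n_1+n_2\equiv0\pmod4$, one of $\gamma_{A_1},\gamma_{A_2}$ is real and the other is purely imaginary.
  Hence $|\widehat F|^2=n_1^2n_2+n_2^2n_1=2^dn_1n_2$, and $F$ is bent.

  The integers $n_1,n_2$ are coprime and less than $2^d$, so every prime occurs in $n_1n_2$ with exponent at most $d-1$.
  Let $m\ge d$ be odd, and let $n_3$ be the product of the primes that occur in $N^m/(n_1n_2)$ with odd exponent.
  The product of $F$ with the function $\theta$ on an elementary group $A_3$ of order $n_3$ is bent on $\F_2^d\times A_1\times A_2\times A_3$.
  Each Sylow subgroup of this group has rank at most $d$, so the group embeds in $(\Z/q\Z)^m$.
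  Its index $2^{m-d}N^m/(n_1n_2n_3)$ is a square, and Lemma~\ref{lem:lift} completes the proof.
\end{proof}

\end{document}
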